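\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\vt}{\vartheta}

\title{Minimax estimation of a differential equation from one noisy trajectory via generalized stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Estimating the vector field of an ordinary differential equation from one long noisy trajectory is difficult, because solutions may depend chaotically on the unknowns and the state cannot be denoised accurately. We determine the minimax rate, up to logarithmic factors, jointly in the sample size $N$ and the sampling interval $\Delta\in[1/N,1]$. For a field of smoothness $\alpha>1$ in dimension $d\ge3$, and a trajectory of covering dimension $D\in(1,d]$, the mean squared error along the trajectory has order
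\[
\min\Big\{\Delta^{\frac{2\alpha}{2\alpha+3}},\,N^{-\frac{2\alpha}{2\alpha+2+D}}\Big\}+\sqrt{\Delta/N}+\Delta^{\alpha}.
\]
We assume no stationarity, mixing or hyperbolicity, and for $D=d$ the trajectory is only required to be bounded. The rate is attained in polynomial time and without knowledge of the noise law. The estimator enforces the differential equation weakly. Its analysis applies a generalized stability estimate to curves that cannot be computed from the data, but along which the equation error can be estimated with very small bias. The lower bound rests on a smooth flow whose orbits imitate any prescribed sequence of restarts.
\end{abstract}

\tableofcontents

\section{Overview and main ideas}

Recovering an equation of motion from a time series is a basic task in statistics and the sciences \cite{RHCC,BPK,MMP}. In its nonparametric form, an unknown vector field $f:\R^d\to\R^d$ drives a state $u$ from an unknown initial value, and we observe
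\begin{equation}\label{model}
Y_i=u(i\Delta)+\varepsilon_i,\quad i=1,\dots,N,\qquad\text{where}\quad \dot u=f(u).
\end{equation}
The errors $\varepsilon_i\in\R^d$ are independent and centred, and they do not enter the dynamics. The observation horizon is $T=N\Delta$, and we assume $1/N\le\Delta\le1$. The data say nothing about $f$ in regions that $u$ does not approach, so we measure the error of an estimator $\hat f$ along the trajectory:
\begin{equation}\label{loss}
\|(\hat f-f)\circ u\|_T^2,\qquad\text{where}\quad \|\phi\|_T^2=\frac1T\int_0^T|\phi(t)|^2dt .
\end{equation}
If $\hat f$ has a bounded Lipschitz constant, as ours does, then by Gronwall's inequality this loss also bounds the mean squared error of forecasting $u(t+1)$ from $u(t)$ with the fitted equation.

A long trajectory returns many times to the same regions, and one would like to pool these visits. There are two obstacles. First, the map from $(f,u(0))$ to $u$ can have a Lipschitz constant of order $e^{cT}$, which obstructs both the analysis and the maximization of the likelihood. Second, the points at which $f$ is evaluated are themselves hidden by noise. McGoff, Mukherjee and Pillai \cite{MMP} single out deterministic dynamics with observational noise as the setting with the least statistical theory, and give regularly sampled differential equations as a leading example. Lalley and Nobel \cite{LN} show that a chaotic state cannot in general be denoised, and ask whether estimation remains possible. To our knowledge, sharp rates for \eqref{model} are available only for horizons at which each region is visited about once \cite{Sch,SS}. This leaves the following question.

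\begin{center}
\fbox{\parbox{0.9\textwidth}{\emph{The single-trajectory problem.} What is the minimax rate for estimating a smooth vector field in \eqref{model}, as a function of $N$ and $\Delta$, when nothing is assumed about the ergodic behaviour of the flow? Can this rate be attained in polynomial time?}}
\end{center}

We answer both questions, up to logarithmic factors, in every dimension $d\ge3$.

\subsection{A corrected equation-error criterion}

We start from the approach of Wang \cite{W} to elliptic inverse problems. There the state and the parameter are treated as separate unknowns, and the equation that links them is enforced only through its residual. The residual is affine in the parameter, so the fit is a quadratic problem. Its error is controlled by a \emph{generalized stability estimate}, which holds for pairs that do not solve the equation.

For \eqref{model}, the direct analogue is to smooth the data into a curve $\hat u$ and minimize $\|g\circ\hat u-\partial_t\hat u\|_T^2$ over $g$. This is the gradient matching method of Varah \cite{Var}. The stability argument bounds its error by that of $\partial_t\hat u$, which has squared order $\Delta^{2\alpha/(2\alpha+3)}$ for an $\alpha$-smooth field, however long the trajectory is. We modify the method in three ways.

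\begin{enumerate}
\item We cut $[0,T]$ into windows of small fixed length. On the $k$th window the state is represented as $\Phi(\cdot,m_k)$. Here $m_k\in\R^d$ is an unknown local mean of $u$, and $\Phi$ is a map learned from all windows together.
\item We do not substitute an estimate for $m_k$. Instead we form two independent, nearly unbiased estimates $A_1g$ and $A_2g$ of $g(\Phi(\cdot,m_k))$, both linear in $g$. With an interpolant $U$ of further data, we fit $g$ using the quadratic criterion
\[
Q(g)=\langle A_1g-\dot U,\;A_2g-\dot U\rangle .
\]
\item We improve $\Phi$ by one Picard step with the fitted field, double the spatial resolution, and repeat.
\end{enumerate}

The criterion $Q$ need not be convex, but we show that all its approximate stationary points are accurate. No trajectory is ever integrated beyond one window.

\subsection{A minimax theorem for all horizons}

Let $\F=\F(\alpha,R,D,\Gamma)$ be the set of pairs $(f,u)$ with $\|f\|_{C^\alpha}\le R$ and $\dot u=f(u)$ on $[0,T]$, such that $u([0,T])\subset[0,1]^d$ and
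\begin{equation}\label{cover}
u([0,T])\text{ is covered by at most }\Gamma2^{jD}\text{ closed dyadic cubes of side }2^{-j},\quad\text{for all }j\ge0 .
\end{equation}
For $D=d$ and $\Gamma\ge1$, condition \eqref{cover} always holds. Smaller values of $D$ describe motion on an unknown attractor of lower, possibly fractional, dimension.

\begin{thm}\label{main}
Let $d\ge3$, $\alpha>1$ and $1<D\le d$. Fix $R$ and $\Gamma$, sufficiently large in terms of $d,\alpha,D$, and put
\[
r_{N,\Delta}=\min\Big\{\Delta^{\frac{2\alpha}{2\alpha+3}},\,N^{-\frac{2\alpha}{2\alpha+2+D}}\Big\}+\sqrt{\Delta/N}+\Delta^{\alpha}.
\]
There are $C$ and $N_0$ such that, for standard Gaussian errors, all $N\ge N_0$ and all $\Delta\in[1/N,1]$,
\[
(\log N)^{-C}\,r_{N,\Delta}\;\le\;\inf_{\hat f}\sup_{(f,u)\in\F}\E\|(\hat f-f)\circ u\|_T^2\;\le\;(\log N)^{C}\,r_{N,\Delta},
\]
where the infimum is over all measurable estimators. The upper bound is attained in $O(N^C)$ arithmetic operations, and it also holds for independent sub-Gaussian errors with unknown laws.
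\end{thm}

This follows from Theorems \ref{upper} and \ref{lower} below. To read the formula, let $\Delta=N^{-\gamma}$ and set
\[
\gamma_1=\min\Big\{\frac2{2\alpha+2+D},\frac1{2\alpha-1}\Big\},\qquad
\gamma_2=\frac{\max\{2,\,2\alpha-2-D\}}{2\alpha+2+D},\qquad
\gamma_3=\frac{2\alpha+3}{2\alpha+2+D}.
\]
As the horizon grows, the rate passes through the following regimes.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Range & Squared rate & Source of the error\\
\hline
$\gamma_3\le\gamma\le1$ & $\Delta^{2\alpha/(2\alpha+3)}$ & differentiating a single pass\\
$\gamma_2\le\gamma\le\gamma_3$ & $N^{-2\alpha/(2\alpha+2+D)}$ & regression pooled over all visits\\
$\gamma_1<\gamma<\gamma_2$ & $\sqrt{\Delta/N}$ & slope of $f$ across a thin bundle of orbits\\
$0\le\gamma\le\gamma_1$ & $\Delta^{\alpha}$ & variation of $f$ below the scale $\sqrt\Delta$\\
\hline
\end{tabular}
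\end{center}
The third regime is present exactly when $\alpha>2+D/2$. The last term is a statistical effect. It is much larger than the squared discretization error $\Delta^{2\alpha}$.

\subsection{Generalized stability along unobserved curves}

In this model the generalized stability estimate is elementary. For any curve $\tilde u$, which need not be a solution or even continuous, and any Lipschitz field $g$,
\begin{equation}\label{stab}
\|(g-f)\circ u\|_T\le \operatorname{Lip}(g)\,\|\tilde u-u\|_T+\|g\circ\tilde u-\dot u\|_T .
\end{equation}
The difficulty is the choice of $\tilde u$. By Theorem \ref{lower}, every estimator of $u$ has worst-case squared error at least $\Delta$, up to logarithms. Hence no estimated curve can give a bound below $\Delta$ through \eqref{stab}. The true rate is often much smaller. For example, if $d=D=3$, $\alpha=2$ and $\Delta=N^{-1/4}$, the plug-in bound is $N^{-1/7}$, the state cannot be recovered beyond $N^{-1/4}$, and the field can be recovered at the rate $N^{-4/9}$.

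We therefore apply \eqref{stab} to the curves $\Phi(\cdot,m_k)$ with the \emph{true} local means. These curves are unknown, but $Q$ lets us fit $g$ along them. Stability bounds the error of the field by a constant times the error of the curves. The Picard step then multiplies this error by the window length. For short windows the two steps together form a contraction.

\subsection{Discussion and related work}

\subsubsection*{Estimation of differential equations}
Two-step estimators of finite-dimensional parameters on a fixed horizon are analysed in \cite{Bru,GK}. Penalizing the residual \cite{RHCC}, splitting a chaotic record into windows \cite{BBBB}, and moving the derivative onto test functions \cite{MB} are established devices.

The closest results are those of Sch\"otz \cite{Sch} and Sch\"otz and Siebel \cite{SS}. In their model with long trajectories, the estimator smooths each pass and then interpolates in space. Its squared stochastic error is $\Delta^{2\alpha/(2\alpha+3)}$, up to logarithms. This gives $N^{-2\alpha/(2\alpha+2+d)}$, with a matching lower bound, when the trajectory covers the domain about once at the relevant resolution. That case is $\gamma=\gamma_3$, $D=d$ in our table. They also obtain this exponent for many short trajectories with prescribed initial values. Their losses refer to a domain that is assumed to be covered, and so differ from \eqref{loss}. The first two exponents in $r_{N,\Delta}$ thus go back to their work. What is new here is the matching upper bound for every longer horizon, the two further regimes with their lower bounds, and the removal of the assumption that the trajectory fills a domain.

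\subsubsection*{Dynamical systems with observational noise}
For discrete-time systems, consistency of maximum likelihood \cite{MMNP} and of kernel forecasts \cite{SA} is known under ergodic or mixing hypotheses. The finite-sample bounds of \cite{KVR} concern geometrically ergodic Markov processes. Our upper bound treats $u$ as a fixed curve and uses only the randomness of the measurement errors.

\subsubsection*{Borrowed techniques}
The means $m_k$ are incidental parameters in the sense of Neyman and Scott \cite{NS}, and the term $\Delta^\alpha$ is a counterpart of the deconvolution barrier in errors-in-variables regression \cite{FT}. Corrected criteria go back at least to \cite{Ste}, and nonconvex ones are analysed in \cite{LW}. Debiasing by Taylor expansion over independent subsamples comes from functional estimation \cite{Nem,KL}. The lower bound uses moment matching as in \cite{LNS}. The flow behind it is modelled on small horseshoes \cite{Mis} and the anti-integrable limit \cite{AA}.

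\subsection*{Notation}
The norm $\|\cdot\|_{C^\alpha}$ bounds the derivatives up to order $\lceil\alpha\rceil-1$, and the H\"older seminorm of exponent $\alpha-\lceil\alpha\rceil+1$ of the highest ones. We write $q=\lfloor\alpha\rfloor$ and $L=\log N$, and $\nabla^p$ is the $p$th spatial derivative, viewed as a multilinear map. A random vector $X$ is $b$-sub-Gaussian if $\E e^{t\cdot X}\le e^{b^2|t|^2/2}$ for all $t$. Constants $c,C$ may change from line to line. They never depend on $N$, $\Delta$ or $(f,u)$, and $N$ is always taken sufficiently large.

\section{Main results for the trajectory model}\label{sec:results}

\subsection{The estimator and its rate}

In this subsection $d\ge1$, $\alpha>1$, $R>0$, $1\le D\le d$ and $\Gamma\ge1$ are arbitrary. Put
\begin{equation}\label{tuning}
\bar r=(\Gamma/N)^{\frac{2\alpha}{2\alpha+2+D}}+\sqrt{\Gamma\Delta/N}+\Delta^\alpha,\qquad h_*=L^4\,\bar r^{\,1/(2\alpha)} .
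\end{equation}
If $h_*>1$, we set $\hat f=0$. Otherwise let $J_*$ be the largest integer with $2^{-J_*}\ge h_*$. In that case $\Delta\le L^{-8}$ and $2^{J_*}\le\sqrt N$.

\paragraph{Wavelet polytopes.}
Let $\psi_{jk}$, $j\ge0$, be compactly supported tensor spline wavelets of class $C^{q+1}$, multiplied by the coordinate vectors of $\R^d$, whose duals have $q+1$ vanishing moments. Level $0$ includes the scaling functions. With the $L^\infty$ normalization they have the following standard properties \cite[Chapters 2--3]{Coh}:
\begin{itemize}
\item $|\nabla^p\psi_{jk}|\le C2^{jp}$ for $p\le q+1$;
\item a dyadic cube of side $2^{-j}$ meets at most $C_\psi$ supports of level $j$;
\item every $f$ with $\|f\|_{C^\alpha}\le R$ equals $\sum\theta_{jk}\psi_{jk}$, with $|\theta_{jk}|\le R_12^{-j\alpha}$ and $R_1=CR$.
\end{itemize}
We keep only the wavelets whose supports meet $[0,1]^d$. With $s_j=\lceil C_\psi\Gamma2^{jD}\rceil$, define
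\[
B_j=\Big\{R_12^{-j\alpha}\sum_k\theta_k\psi_{jk}:\ \max_k|\theta_k|\le1,\ \sum_k|\theta_k|\le s_j\Big\},\qquad \B_J=B_0+\dots+B_J .
\]
These sets are convex and symmetric, and
\begin{equation}\label{level}
|\nabla^pg|\le C2^{j(p-\alpha)}\qquad\text{for } g\in B_j,\ 0\le p\le q+1 .
\end{equation}
By \eqref{cover}, at most $s_j$ supports of level $j$ meet the trajectory. Keeping only these terms of $f$, up to level $J$, gives a field $f_J^*\in\B_J$ with
\begin{equation}\label{approx}
\sup_{t\in[0,T]}|f_J^*(u(t))-\dot u(t)|\le C2^{-J\alpha}.
\end{equation}

\paragraph{Subsamples.}
Split the indices into their residue classes modulo $S=(2q+3)(J_*+1)\le CL$. For each class, let $U$ be the continuous piecewise polynomial of degree $q+1$ that interpolates its data on consecutive blocks of $q+2$ points, where adjacent blocks share an endpoint. The first and last pieces are extended to cover $[0,T]$.

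\paragraph{Windows.}
Let $\tau_0\le1/3$ be a small constant depending only on $d,\alpha,R$. Put $K=\lceil T/\tau_0\rceil$ and $\tau=T/K\in[\tau_0/2,\tau_0]$. For $1\le k<K$, set
\[
t_k=k\tau,\qquad I_k=[t_k-\tau,t_k+\tau],\qquad m_k=\frac2\tau\int_{t_k-\tau/4}^{t_k+\tau/4}u(t)\,dt .
\]
Each subsample gives an estimate of $m_k$, obtained by replacing $u$ with its interpolant. Let $(w_k)$ be a piecewise linear partition of unity on $[0,T]$, with $w_k$ supported in $I_k$ and $|\dot w_k|\le1/\tau$.

A \emph{family} $\phi=(\phi_k)$ consists of one function $\phi_k:I_k\to\R^d$ for each window. A function on $[0,T]$ is identified with the family of its restrictions. At resolution $h=2^{-J}$, let $\chi(t)=\min\{1,4t/h,4(T-t)/h\}$ and
\[
\langle\phi,\phi'\rangle=\frac1T\sum_k\int_{I_k}\chi w_k\,\phi_k\cdot\phi_k',\qquad \|\phi\|^2=\frac1T\sum_k\int_{I_k}|\phi_k|^2 .
\]
Then $|\langle\phi,\phi'\rangle|\le\|\phi\|\|\phi'\|$, and $\|\phi\|_T\le\|\phi\|\le\sqrt2\|\phi\|_T$ for functions. Note that $\chi w_k$ vanishes at both ends of $I_k$.

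For a function $\psi$ on $[-\tau,\tau]$, let $P\psi$ be its primitive with mean zero on $[-\tau/4,\tau/4]$. Since $\sup|P\psi|\le\int|\psi|$, the operator $P$ has norm at most $2\tau$ on both $L^2$ and $L^\infty$.

\paragraph{The iteration.}
Start from $\Phi_0(t,m)=m$, for $|t|\le\tau$ and $m\in\R^d$. Stage $J=0,\dots,J_*$ has resolution $h=2^{-J}$ and uses $2q+3$ fresh subsamples.

The first $q+1$ of them give estimates $m_k^0,\dots,m_k^q$ of each $m_k$. For a field $g$, define the family
\begin{equation}\label{defA}
(A_1g)_k(t_k+t)=\sum_{p=0}^q\frac1{p!}\,\nabla_m^p(g\circ\Phi_J)(t,m_k^0)\big[m_k^1-m_k^0,\dots,m_k^p-m_k^0\big].
\end{equation}
Define $A_2g$ in the same way from the next $q+1$ subsamples, and let $U$ be the interpolant of the last one. Put $Q(g)=\langle A_1g-\dot U,A_2g-\dot U\rangle$, and write $dQ(v)$ for its differential at $v$. We take for $\hat f_J$ an approximate stationary point, that is, a field $v\in\B_J$ with
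\begin{equation}\label{stationary}
dQ(v)[v-g]\le h^{2\alpha}\qquad\text{for all }g\in\B_J .
\end{equation}
Section \ref{sec:time} explains how it is computed. The stage ends with the update
\begin{equation}\label{picard}
\Phi_{J+1}(\cdot,m)=m+P\big[\hat f_J\circ\Phi_J(\cdot,m)\big].
\end{equation}
The estimator is $\hat f=\hat f_{J_*}$.

\begin{thm}\label{upper}
Let the errors be independent and $\sigma$-sub-Gaussian. There are $C$ and $N_0$, depending only on $d,\alpha,R,D,\sigma$, such that for all $N\ge N_0$, $\Delta\in[1/N,1]$ and $\Gamma\ge1$,
\[
\sup_{(f,u)\in\F(\alpha,R,D,\Gamma)}\E\|(\hat f-f)\circ u\|_T^2\le C(\log N)^{8\alpha}\,\bar r .
\]
The wavelet coefficients of $\hat f$ can be computed in at most $CN^C$ operations.
\end{thm}

Every trajectory in $\F$ has length at most $RT$, so it also satisfies \eqref{cover} with $(D,\Gamma)$ replaced by $(1,CT)$. For this choice, $\bar r\le C\Delta^{2\alpha/(2\alpha+3)}$. Using the better of the two tunings gives the upper bound in Theorem \ref{main}.

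\begin{rem}[Model of computation]
We count arithmetic operations and comparisons on real numbers. The count includes the numerical evaluation of all integrals, and no oracle for the flow is assumed. The dimension $d$ is fixed, and we have not optimized the exponent.
\end{rem}

\subsection{Lower bounds for the field and the state}

\begin{thm}\label{lower}
Under the hypotheses of Theorem \ref{main}, with standard Gaussian errors,
\[
\inf_{\hat f}\sup_{\F}\E\|(\hat f-f)\circ u\|_T^2\ge L^{-C}r_{N,\Delta},
\qquad
\inf_{\hat u}\sup_{\F}\E\|\hat u-u\|_T^2\ge L^{-C}\Delta .
\]
\end{thm}

One trajectory has only $d$ free initial coordinates, so it is not obvious that it can contain many incidental parameters. Lemma \ref{restart} provides them. It constructs a flow with bounded $C^\alpha$ norm on a solid torus, with return time of order $\log N$. For every sequence of target points in a cross-section, some orbit visits the targets in order, up to an error $O(N^{-6})$. A single trajectory can thus imitate many independent experiments with unknown initial values. The construction needs two transverse coordinates, which is where $d\ge3$ enters.

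\section{A stability theorem for one stage}\label{sec:stage}

The following result is the statistical form of \eqref{stab} on which Theorem \ref{upper} rests. Let $e_J$ be the error of the unobserved curves at stage $J$:
\[
(e_J)_k(t_k+t)=\Phi_J(t,m_k)-u(t_k+t).
\]
Each $(e_J)_k$ has mean zero on $[t_k-\tau/4,t_k+\tau/4]$. The bound on $P$ therefore gives
\begin{equation}\label{poincare}
\|e_J\|\le2\tau\|\dot e_J\| .
\end{equation}

\begin{prop}\label{step}
There is $C_0=C_0(d,\alpha,R)$ such that for every sufficiently small $\tau_0$ there is $C_1$ with the following property. Let $M\ge1$, $N\ge N_0(M)$, $J\le J_*$ and $h=2^{-J}$. Condition on the earlier stages, and suppose that $\|\dot e_J\|\le Mh^\alpha$. Then, with probability at least $1-N^{-2}$, every $v\in\B_J$ that satisfies \eqref{stationary} obeys
\[
\|(v-f)\circ u\|\le C_0\|e_J\|+C_1h^\alpha .
\]
The constants $C_1$ and $N_0(M)$ may depend on $d,\alpha,R,D,\sigma,\tau_0$.
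\end{prop}

Two features matter. The error of order $\sqrt\Delta$ in the estimates of $m_k$ does not appear on the right. Also, $C_0$ does not depend on the window length, so \eqref{poincare} yields a contraction. The proof is in Appendix \ref{app:step}.

\section{Further remarks and open directions}

\subsubsection*{How fast to sample}
At the level of exponents, the pooled regression rate or a better one is attainable if and only if $\Delta\le N^{-\gamma_2}$. The discretization error alone would suggest the weaker requirement $\Delta\le N^{-1/(2\alpha+2+D)}$. Theorem \ref{lower} shows that no estimator succeeds uniformly under that requirement.

\subsubsection*{What is left open}
We have not determined the exact powers of $\log N$, and our estimator uses $\alpha,R,D,\Gamma$. For $d\le2$ the upper bound holds, but we do not know the minimax rate. The least favourable systems depend on $N$, and individual systems may admit faster rates. Finally, we observe all coordinates of the state. Partial observation would require a different stability estimate.

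\begin{thebibliography}{99}\small

\bibitem{AA} S. Aubry and G. Abramovici. Chaotic trajectories in the standard map: the concept of anti-integrability. \emph{Physica D} 43 (1990).

\bibitem{BBBB} E. Baake, M. Baake, H. G. Bock and K. M. Briggs. Fitting ordinary differential equations to chaotic data. \emph{Phys. Rev. A} 45 (1992).

\bibitem{Bru} N. J.-B. Brunel. Parameter estimation of ODE's via nonparametric estimators. \emph{Electron. J. Stat.} 2 (2008).

\bibitem{BPK} S. L. Brunton, J. L. Proctor and J. N. Kutz. Discovering governing equations from data by sparse identification of nonlinear dynamical systems. \emph{Proc. Natl. Acad. Sci. USA} 113 (2016).

\bibitem{Coh} A. Cohen. \emph{Numerical Analysis of Wavelet Methods}. North-Holland, 2003.

\bibitem{FT} J. Fan and Y. K. Truong. Nonparametric regression with errors in variables. \emph{Ann. Statist.} 21 (1993).

\bibitem{FW} M. Frank and P. Wolfe. An algorithm for quadratic programming. \emph{Naval Res. Logist. Quart.} 3 (1956).

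\bibitem{GK} S. Gugushvili and C. A. J. Klaassen. $\sqrt n$-consistent parameter estimation for systems of ordinary differential equations: bypassing numerical integration via smoothing. \emph{Bernoulli} 18 (2012).

\bibitem{KVR} O. Kachaiev, S. Villa and L. Rosasco. Learning ergodic dynamical systems from a finite trajectory. arXiv:2607.22399 (2026).

\bibitem{KL} V. Koltchinskii and M. Li. Functional estimation in high-dimensional and infinite-dimensional models. arXiv preprint (2023).

\bibitem{LN} S. P. Lalley and A. B. Nobel. Denoising deterministic time series. arXiv:nlin/0604052 (2006).

\bibitem{LNS} O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113 (1999).

\bibitem{LW} P.-L. Loh and M. J. Wainwright. High-dimensional regression with noisy and missing data: provable guarantees with nonconvexity. \emph{Ann. Statist.} 40 (2012).

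\bibitem{MMNP} K. McGoff, S. Mukherjee, A. Nobel and N. Pillai. Consistency of maximum likelihood estimation for some dynamical systems. \emph{Ann. Statist.} 43 (2015).

\bibitem{MMP} K. McGoff, S. Mukherjee and N. Pillai. Statistical inference for dynamical systems: a review. \emph{Stat. Surv.} 9 (2015); arXiv:1204.6265.

\bibitem{MB} D. A. Messenger and D. M. Bortz. Weak SINDy: Galerkin-based data-driven model selection. \emph{Multiscale Model. Simul.} 19 (2021).

\bibitem{Mis} M. Misiurewicz. Diffeomorphism without any measure with maximal entropy. \emph{Bull. Acad. Polon. Sci.} 21 (1973).

\bibitem{Nem} A. Nemirovski. Topics in non-parametric statistics. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1998)}. Springer, 2000.

\bibitem{NS} J. Neyman and E. L. Scott. Consistent estimates based on partially consistent observations. \emph{Econometrica} 16 (1948).

\bibitem{RHCC} J. O. Ramsay, G. Hooker, D. Campbell and J. Cao. Parameter estimation for differential equations: a generalized smoothing approach. \emph{J. R. Stat. Soc. B} 69 (2007).

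\bibitem{Sch} C. Sch\"otz. Nonparametric estimation of ordinary differential equations: Snake and Stubble. arXiv:2407.14989 (2024).

\bibitem{SS} C. Sch\"otz and M. Siebel. Lower bounds for nonparametric estimation of ordinary differential equations. arXiv:2407.14993 (2024).

\bibitem{Ste} L. A. Stefanski. Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. \emph{Comm. Statist. Theory Methods} 18 (1989).

\bibitem{SA} I. Steinwart and M. Anghel. Consistency of support vector machines for forecasting the evolution of an unknown ergodic dynamical system from observations with unknown noise. \emph{Ann. Statist.} 37 (2009).

\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{Var} J. M. Varah. A spline least squares method for numerical parameter estimation in differential equations. \emph{SIAM J. Sci. Statist. Comput.} 3 (1982).

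\bibitem{W} S. Wang. Global polynomial-time estimation in statistical nonlinear inverse problems via generalized stability. arXiv:2601.09007 (2026).

\end{thebibliography}

\appendix

\section{Auxiliary results on curves and flows}

\subsection{Derivative bounds}

In this subsection $h=2^{-J}$ and $\lambda=\lambda_J=h^{-(q+1-\alpha)/q}$. Thus $1\le\lambda\le1/h$ and $\lambda^qh^{q+1}=h^\alpha$. All constants depend only on $d,\alpha,R$.

\begin{lem}\label{calculus}
If $\tau_0$ is small enough, the following bounds hold for any choice of fields $\hat f_j\in\B_j$, $j<J$, in \eqref{picard}.
\begin{enumerate}
\item[(a)] For $g\in\B_J$ and $1\le p\le q+1$,
\[
|g|\le C,\qquad |\nabla^pg|+|\nabla_m^p(g\circ\Phi_J)|\le C\lambda^{p-1}.
\]
\item[(b)] For $g\in B_j$, $j\le J$ and $1\le p\le q$,
\[
|\nabla_m^p(g\circ\Phi_J)|\le C2^{j(1-\alpha)}h^{1-p},\qquad
|\partial_t\nabla_m^p(g\circ\Phi_J)|\le C2^{j(2-\alpha)}h^{1-p}.
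\]
\end{enumerate}
\end{lem}

\begin{proof}
Sum \eqref{level} over $j\le J$. For $p\le1$ the sum is bounded, because $\alpha>1$. For $2\le p\le q+1$, the number $\beta_p=(p-1)(q+1-\alpha)/q$ is positive. It is also at least $p-\alpha$, since both expressions are affine in $p$ and the inequality holds at $p=1$ and $p=q+1$. Hence $|\nabla^pg|\le C2^{J\beta_p}=C\lambda^{p-1}$.

Fa\`a di Bruno's formula gives the following implication, with $p$ ranging over $1,\dots,p_0$ on both sides:
\begin{equation}\label{chain}
|\nabla^pF|\le b\mu^{p-1},\quad|\nabla^p\Phi|\le2\mu^{p-1}\quad\Longrightarrow\quad|\nabla^p(F\circ\Phi)|\le Cb\mu^{p-1}.
\end{equation}
We claim that $|\nabla_m^p\Phi_J|\le2\lambda_J^{p-1}$ for $1\le p\le q+1$. This is clear for $J=0$. If it holds for $J$, then \eqref{chain} gives (a) for $J$, and \eqref{picard} gives
\[
|\nabla^p_m\Phi_{J+1}|\le\mathbf 1_{\{p=1\}}+2\tau C\lambda_J^{p-1}\le2\lambda_{J+1}^{p-1},
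\]
provided $2\tau_0C\le1$. This proves the claim and (a).

For the first bound in (b), apply \eqref{chain} with $\mu=1/h$, $F=g$ and $b=C2^{j(1-\alpha)}$. For the second, apply it with $F=\nabla g$ and $b=C2^{j(2-\alpha)}$, and use Leibniz's rule on $(\nabla g\circ\Phi_J)\,\partial_t\Phi_J$. Here $\partial_t\Phi_J$ is zero or equals $\hat f_{J-1}\circ\Phi_{J-1}$. By (a) it is bounded, and its $p$th derivative in $m$ is at most $Ch^{1-p}$.
\end{proof}

\begin{lem}\label{inverse}
For $g\in2\B_J$ and $\phi=g\circ u$,
\[
\|\dot\phi\|\le Ch^{-1}\big(\|\phi\|+h^\alpha\big),\qquad \|\phi\|^2\le C\big(\langle\phi,\phi\rangle+h^{2\alpha}\big).
\]
\end{lem}

\begin{proof}
The equation $\dot u=f(u)$ gives $\|u\|_{C^{\alpha+1}}\le C$. By Lemma \ref{calculus}(a) and the chain rule, $\phi^{(q)}$ is Lipschitz with constant $C\lambda^q$. So on any interval of length at most $h$, the Taylor polynomial of degree $q$ approximates $\phi$ to within $Ch^\alpha$, and its derivative approximates $\dot\phi$ to within $Ch^{\alpha-1}$.

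Partition $[0,T]$ into intervals with lengths in $[h/2,h]$. On each, polynomials $\pi$ of degree $q$ satisfy $\|\dot\pi\|_{L^2}\le Ch^{-1}\|\pi\|_{L^2}$. Summation gives the first claim. Equivalence of norms on polynomials likewise gives
\[
\int_0^{h/2}|\phi|^2\le C\int_{h/4}^{h/2}|\phi|^2+Ch^{2\alpha+1},
\]
and the same holds at the right endpoint. Since $\chi\sum_kw_k=1$ on $[h/4,T-h/4]$, the second claim follows.
\end{proof}

\subsection{A flow with prescribed restarts}\label{sec:restart}

Let $n=d-1\ge2$ and $1<D\le d$. We use coordinates $(\vt,z)\in(\R/\mathbb Z)\times[-2,2]^n$, embedded in $[1/4,3/4]^d$ by
\[
\iota(\vt,z)=\big(\tfrac12,\dots,\tfrac12\big)+\tfrac1{20}\big((3+z_1)\cos2\pi\vt,\ (3+z_1)\sin2\pi\vt,\ z_2,\dots,z_n\big).
\]
Let $\ell$ be a fixed multiple of $\log N$, so large that $\Lambda=e^{\ell/(\alpha+1)}$ satisfies $\Lambda\ge N^6$ and $\Lambda^{D-1}\ge N$. Fix smooth nonnegative functions $a_1,b_1,c_1,\dots,a_n,b_n,c_n$ of $\vt$, each with integral one, whose supports are disjoint and lie in $(1/2,1)$ in this order.

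Call a smooth function $G(\vt,z)$ \emph{admissible} if it is supported in $\{0<\vt<1/\ell\}$ and $\|\partial_\vt G\|_{C^\alpha}\le1/2$. For such $G$, and with $z_0:=z_n$, consider the system
\begin{equation}\label{machine}
\dot\vt=\frac1{\ell\,(1+\partial_\vt G(\vt,z))},\qquad
\dot z_i=\big(c_i(\vt)-2a_i(\vt)\big)z_i+\frac{e^{-\ell}}{\ell}\,b_i(\vt)\sin(\Lambda z_{i-1}).
\end{equation}
Multiply this field by a fixed smooth cutoff that equals one for $|z|_\infty\le1$ and is supported in $|z|_\infty<2$. Push it forward by $\iota$, extend it by zero, and call the result $f_G$. Since $e^{-\ell}\Lambda^{\lceil\alpha\rceil}\le1$, we have $\|f_G\|_{C^\alpha}\le C$.

Start at $\vt=0$. While $\vt$ crosses $[0,1/\ell]$, the vector $z$ is constant and $dt/d\vt=\ell(1+\partial_\vt G)$. Hence, for every $G$, the $k$th crossing occupies the time interval $[k\ell,k\ell+1]$, and during it
\begin{equation}\label{clock}
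\vt(t)+G(\vt(t),z)=t/\ell-k .
\end{equation}
At all other times $\vt(t)=t/\ell$ modulo one. The number of complete crossings in $[0,T]$ is $K'=\lfloor(T-1)/\ell\rfloor+1$, and $T/(\ell+1)\le K'\le T$. Finally, with $\beta=(D-1)/n\in(0,1]$ and $0<a\le1$, put
\[
E_a=\{ja:\ j\in\mathbb Z,\ 0\le j\le a^{-\beta}/2\}\subset[0,1/2].
\]

\begin{lem}\label{restart}
There are functions $\kappa_1,\dots,\kappa_n:\R\to[0,1]$, each equal to one on $[0,1]$ and supported in an interval of length less than $\ell$, with the following property. Let $G$ be admissible and let $\zeta_0,\dots,\zeta_{K'}\in E_a^n$. Define the \emph{ideal path} $u^\circ=\iota(\vt^\circ,z^\circ)$ by
\[
z_i^\circ(t)=\sum_k\zeta_{k,i}\,\kappa_i(t-k\ell),
\]
where $\vt^\circ$ is given by \eqref{clock} with $z=\zeta_k$ during the $k$th crossing, and by $t/\ell$ otherwise. Then $f_G$ has a solution $u$, starting at $\vt=0$, with
\[
\sup_{[0,T]}|u-u^\circ|\le C/\Lambda .
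\]
Moreover, $u([0,T])$ is covered by $C\varrho^{-D}$ balls of radius $\varrho$, for every $\varrho\le1$.
\end{lem}

\begin{proof}
\emph{Step 1: Choice of the initial value.} In each revolution the coordinates $z_1,\dots,z_n$ are updated one at a time. Coordinate $z_i$ is multiplied by $e^{-2\ell}$, then increased by $e^{-\ell}\sin(\Lambda z_{i-1})$, and then multiplied by $e^\ell$. Writing $z(k\ell)=(y_{kn+1},\dots,y_{kn+n})$, we obtain
\[
y_{j+1}=\sin(\Lambda y_j)+e^{-\ell}y_{j+1-n},\qquad j\ge n .
\]
List the coordinates of the targets in the same order, and let $H_j$ be the closed interval of radius $\pi/\Lambda$ around the $j$th of them. Set $y_1,\dots,y_{n-1}$ equal to their targets, and regard the later $y_j$ as continuous functions of $y_n$.

We construct nested compact intervals $V_j$, starting from $V_n=H_n$, such that $y_j$ maps $V_j$ onto $H_j$. Given $V_j$, the function $\sin(\Lambda y_j)$ takes both values $\pm1$ on it, while $|y_{j+1-n}|\le1$. So the range of $y_{j+1}$ on $V_j$ contains $[-1+e^{-\ell},1-e^{-\ell}]\supset H_{j+1}$. By continuity, some compact subinterval $V_{j+1}$ is mapped onto $H_{j+1}$. Choosing $y_n$ in the last interval gives $y_j\in H_j$ for all $j$. The resulting orbit stays in $|z|_\infty\le1$, where the cutoff has no effect.

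\emph{Step 2: Comparison with the ideal path.} Consider the period from the start of the expansion of $z_i$ in revolution $k-1$ to the end of its contraction in revolution $k$. In this period $z_i(t)=y_{kn+i}\,\kappa_i(t-k\ell)$, for a fixed profile $\kappa_i$ that increases from $e^{-\ell}$ to $1$ and later decreases to $e^{-2\ell}$. We set $\kappa_i=0$ elsewhere. Outside these periods $|z_i|\le2e^{-\ell}$. Hence $|z-z^\circ|\le C/\Lambda$. Since $1+\partial_\vt G\ge1/2$ and $G$ is Lipschitz in $z$, equation \eqref{clock} gives $|\vt-\vt^\circ|\le C/\Lambda$.

\emph{Step 3: Covering numbers.} The set $E_a$ is covered by at most $1+\min\{a^{-\beta},a^{1-\beta}/\varrho\}\le2\varrho^{-\beta}$ intervals of length $\varrho$. Let $\bar\kappa_i(\vt)=\sum_{k\in\mathbb Z}\kappa_i(\ell(\vt-k))$. The ideal path lies in the image under $\iota$ of
\[
\{(\vt,\bar\kappa_1(\vt)x_1,\dots,\bar\kappa_n(\vt)x_n):\ \vt\in\R/\mathbb Z,\ x\in E_a^n\}.
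\]
The map $\vt\mapsto(\vt,\bar\kappa_1,\dots,\bar\kappa_n)$ has total variation at most $C$, so its range is covered by $C/\varrho$ balls of radius $\varrho$. The ideal path is thus covered by $C\varrho^{-1-n\beta}=C\varrho^{-D}$ balls. By Step 2 the same holds for $u$ when $\varrho\ge1/\Lambda$. For $\varrho<1/\Lambda$, we use that $u$ has length at most $CN$, which gives the bound $CN/\varrho\le C\varrho^{-D}$.
\end{proof}

\section{Proofs for Section \ref{sec:results}}

\subsection{Proof of Theorem \ref{upper}}

\subsubsection{The risk bound}

If $h_*>1$, the loss of $\hat f=0$ is at most $R^2\le R^2h_*^{2\alpha}$, as required. Let $h_*\le1$. We show by induction that, with high probability,
\begin{equation}\label{induction}
\|\dot e_J\|\le M2^{-J\alpha}\qquad\text{for all }J\le J_* .
\end{equation}
Since $\dot e_0=-\dot u$, this holds for $J=0$ if $M\ge\sqrt2R$.

Assume it holds for $J$, and that the conclusion of Proposition \ref{step} holds for $\hat f_J$. By \eqref{picard}, on each window $\dot e_{J+1}=\hat f_J(u+e_J)-f(u)$. The Lipschitz constant of $\hat f_J$ is bounded by Lemma \ref{calculus}. Hence, with $C_0'$ and $C_0''$ independent of $\tau_0$ and $M$,
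\[
\|\dot e_{J+1}\|\le C_0'\|e_J\|+\|(\hat f_J-f)\circ u\|\le C_0''\|e_J\|+C_12^{-J\alpha}\le(2C_0''\tau_0M+C_1)2^{-J\alpha},
\]
where the last step uses \eqref{poincare}. First choose $\tau_0$ so that $2C_0''\tau_0\le2^{-\alpha-1}$, then choose $M\ge2^{\alpha+1}C_1$, and then take $N\ge N_0(M)$. This gives \eqref{induction} for $J+1$.

Each stage fails with conditional probability at most $2N^{-2}$, including the exceptional event in Section \ref{sec:time}. If no stage fails, Proposition \ref{step} at $J=J_*$ bounds the loss by $Ch_*^{2\alpha}=CL^{8\alpha}\bar r$. The loss is always bounded by a constant, and $\bar r\ge1/N$. The risk bound follows.

\subsubsection{The running time}\label{sec:time}

If an observation used at stage $J$ has norm larger than $N$, we set $\hat f_J=0$. This has probability less than $N^{-2}$. Otherwise $Q$ is a quadratic polynomial in at most $C2^{Jd}\le CN^{d/2}$ variables, and its coefficients are bounded by $N^C$.

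\emph{Computing $Q$.} We need the derivatives $\nabla_m^p\Phi_J$, $p\le q$, at $O(N)$ values of $m$. For each value, differentiate \eqref{picard} in $m$ and run the recursion with Riemann sums on a grid of mesh $N^{-b}$. By the bounds in the proof of Lemma \ref{calculus}, the integrands have Lipschitz constants at most $N^C$ in $t$.

Measure errors in the norm $\max_{0\le p\le q}h^{p-1}\sup_t|\nabla_m^p\,\cdot\,|$. We have $|\nabla^p\hat f_j|\le Ch^{1-p}$ for $1\le p\le q+1$ and $j<J$. So each step of the recursion is $C$-Lipschitz in this norm, within distance one of the exact values. The quadrature errors are thus amplified by at most $C^J\le N^{C'}$. The final integrands are piecewise Lipschitz, with known breakpoints and polynomially bounded constants. For a large enough constant $b$, we obtain a quadratic $\tilde Q$ such that $d\tilde Q(v)[v-g]$ and $dQ(v)[v-g]$ differ by at most $\delta=h^{2\alpha}/2$, for all $v,g\in\B_J$.

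\emph{Finding a stationary point.} We use the Frank--Wolfe method \cite{FW}, starting at $v=0$. Let $H=N^C\ge1$ bound the absolute values of $\tilde Q$ on $\B_J$ and of its quadratic part on $2\B_J$. Maximize $d\tilde Q(v)[v-g]$ over $g\in\B_J$, which amounts to sorting the gradient at each level. If the maximum is at most $\delta$, then $v$ satisfies \eqref{stationary} and we stop. Otherwise replace $v$ by $v+\frac{\delta}{2H}(g-v)$. This lowers $\tilde Q$ by at least $\delta^2/(4H)$, so there are at most $8H^2/\delta^2$ steps. Since $h\ge N^{-1/2}$, the total cost is polynomial. \qed

\subsection{Proof of Theorem \ref{lower}}

We use the notation of Section \ref{sec:restart} and two standard facts \cite[Chapter 2]{Tsy}. First, Gaussian laws with identity covariance and means $\mu,\mu'$ are within total variation distance $|\mu-\mu'|/2$. Second, Le Cam's two-point bound: if $P_+$ and $P_-$ are within total variation distance $1/2$, then any statistic $X$ and points $x_\pm$ in a Hilbert space satisfy
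\begin{equation}\label{lecam}
\tfrac12\E_+|X-x_+|^2+\tfrac12\E_-|X-x_-|^2\ge\tfrac18|x_+-x_-|^2 .
\end{equation}

\paragraph{Step 1: Reduction to ideal paths.}
For large $R$ and $\Gamma$, the pairs $(f_G,u)$ of Lemma \ref{restart} belong to $\F$, and so do their translates by vectors in $[-N^{-3},N^{-3}]^d$. Let $\hat f$ be any estimator, with maximal risk $\mathcal R$ over $\F$. By projection we may assume $|\hat f|\le R$.

The exact point $u(t)$ encodes the later targets, and a rough function $\hat f$ could exploit this. We therefore smooth it. Let $V$ be uniform on $[-N^{-3},N^{-3}]^d$ and put $\bar f(x)=\E_V\hat f(x+V)$, which is $CN^3$-Lipschitz. Translating a trajectory by $V$ changes the law of the data by at most $CN^{-5/2}$ in total variation. Jensen's inequality then gives
\[
\E\|(\bar f-f_G)\circ u\|_T^2\le\mathcal R+CN^{-2}.
\]

For $\vt\in[0,1/\ell]$ and $\zeta\in E_a^n$, the vector $f_G(\iota(\vt,\zeta))$ is the point with parameter $s=\partial_\vt G(\vt,\zeta)$ on the segment
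\[
\Big\{\frac{\partial_\vt\iota(\vt,\zeta)}{\ell(1+s)}:\ |s|\le\tfrac12\Big\}.
\]
Let $\hat g(\vt,\zeta)$ be the parameter of the point of this segment nearest to $\bar f(\iota(\vt,\zeta))$. It is a function of the data that does not depend on $G$, and $|\hat g-\partial_\vt G|\le C\ell\,|\bar f-f_G|\circ\iota$.

Now restrict the loss to the complete crossings, where $dt/T\ge d\vt/(4K')$. Replace $z(k\ell)$ by $\zeta_k$, and replace the data by noisy observations of $u^\circ$. Since $\Lambda\ge N^6$, these changes cost $O(N^{-2})$. Writing $\E^\circ$ for expectation under the ideal data, we get
\begin{equation}\label{reduced}
\mathcal R+CN^{-2}\ \ge\ \frac c{\ell^2}\,\E^\circ\,\frac1{K'}\sum_{k<K'}\int_0^{1/\ell}|\hat g-\partial_\vt G|^2(\vt,\zeta_k)\,d\vt .
\end{equation}
This holds for all admissible $G$ and all targets, so we may average it over a prior. Since $r_{N,\Delta}\ge1/N$, it suffices to bound the right side from below by each of the three terms of $r_{N,\Delta}$, up to powers of $\ell$. Fix a nonzero $\varphi\in C_c^\infty(0,1)$.

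\paragraph{Step 2: The terms $\sqrt{\Delta/N}$ and $\Delta^\alpha$.}
Let $X_0,\dots,X_{K'}$ be independent $\mathrm{Bin}(m,1/2)$ variables, and let $\omega$ be an independent uniform sign. Set
\[
\zeta_k=(0,\dots,0,aX_k),\qquad G(\vt,z)=\omega\,\ell^{-\alpha-2}\varphi(\ell\vt)H(z_n),
\]
with one of the following two choices:
\[
\begin{array}{lllll}
\text{(i)}& m=1,& a=\ell^{-1}(\Delta/N)^{1/4},& H(y)=a-2y,& b=a;\\[2pt]
\text{(ii)}& m=\lceil2\log_2N\rceil,& a=\ell^{-2/\beta}\sqrt\Delta,& H(y)=a^\alpha\cos(\pi y/a),& b=a^\alpha .
\end{array}
\]
In both cases $\zeta_k\in E_a^n$, the function $G$ is admissible, $b\le a$, and $H(ja)=(-1)^jb$ for $0\le j\le m$.

Since $n\ge2$, the coordinate $z_n$ enters only the last component of $\iota$, and it enters linearly. The clock $\vt^\circ$ enters only the first two components. During the $k$th crossing it depends only on the sign $\omega(-1)^{X_k}$, and it differs from $t/\ell$ by at most $Cb$. Hence the mean of the ideal data has the form
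\[
\mu_0+\sum_{k=0}^{K'}\big(X_k\,x_k+\omega(-1)^{X_k}v_k\big).
\]
Here $\mu_0,x_k,v_k\in\R^{Nd}$ are deterministic, and the $x_k$ and $v_k$ have pairwise disjoint supports. Each has at most $C\ell/\Delta$ nonzero entries, so
\[
|x_k|,\,|v_k|\le\delta:=Ca\sqrt{\ell/\Delta}.
\]
Given $\omega$, the data thus split into independent blocks indexed by $k$, and a remainder whose law does not depend on $\omega$.

Fix $k_0<K'$. We claim that the laws of $(Y,X_{k_0})$ under $\omega=1$ and $\omega=-1$ are within total variation distance $o(1)$. Block $k_0$, together with $X_{k_0}$, contributes at most $\delta=o(1)$. We treat the other blocks separately in the two cases.

In case (i), after centring, block $k$ has the law $\frac12\mathcal N(y_k,I)+\frac12\mathcal N(-y_k,I)$ with $y_k=x_k/2-\omega v_k$. Its $\chi^2$-divergence from $\mathcal N(0,I)$ is $\cosh|y_k|^2-1$. For either value of $\omega$, the product of these blocks therefore has divergence at most $\exp(8K'\delta^4)-1$ from the standard Gaussian law. This tends to zero, because $K'\delta^4\le C\ell^{-2}$.

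In case (ii), we also reveal the sign $\omega(-1)^{X_k}$, which is uniform under both hypotheses. Given this sign, $X_k$ is a binomial variable conditioned to be even under one hypothesis and odd under the other. Let $\mathsf p$ be the standard normal density. The total variation distance for block $k$ is at most
\[
2^{-m}\int\Big|\sum_{j=0}^m(-1)^j\binom mj\mathsf p(y-j|x_k|)\Big|dy\le2^{-m}\delta^m\|\mathsf p^{(m)}\|_{L^1}\le2^{-m}\delta^m\sqrt{m!}\le2^{-m}.
\]
Here we wrote the $m$th difference as an iterated integral of $\mathsf p^{(m)}$, bounded the Hermite polynomial by its $L^2(\mathsf p)$ norm, and used $\delta\sqrt m\le C/\ell\le1$. The sum over all blocks is at most $K'N^{-2}=o(1)$. This proves the claim.

The statistic $\hat g(\cdot,\zeta_{k_0})$ is a function of $(Y,X_{k_0})$, and
\[
(-1)^{X_{k_0}}\partial_\vt G(\vt,\zeta_{k_0})=\omega\,\ell^{-\alpha-1}b\,\varphi'(\ell\vt).
\]
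Apply \eqref{lecam} in $L^2(0,1/\ell)$ to $(-1)^{X_{k_0}}\hat g(\cdot,\zeta_{k_0})$, and average over $k_0$. The right side of \eqref{reduced} is then at least $c\,\ell^{-2\alpha-5}b^2$. This is at least $\ell^{-C}\sqrt{\Delta/N}$ in case (i), and at least $\ell^{-C}\Delta^\alpha$ in case (ii).

\paragraph{Step 3: The regression term.}
Let $a=\ell^{-2}\min\{\Delta^{1/(2\alpha+3)},N^{-1/(2\alpha+2+D)}\}$. We need a lower bound $\ell^{-C}a^{2\alpha}$. If $a<\Delta$, it follows from Step 2, so assume $a\ge\Delta$.

Choose a set $\mathcal Z\subset E_a^n$ with $|\mathcal Z|=\min\{K',|E_a|^n\}$, and let the targets run cyclically through it. Each point of $\mathcal Z$ is used in at least $K'/(2|\mathcal Z|)$ complete crossings, and in at most $2K'/|\mathcal Z|$ crossings altogether. Since $|E_a|^n\ge ca^{1-D}$, we have $K'/|\mathcal Z|\le1+CTa^{D-1}$.

Fix $\varphi_1\in C_c^\infty((-\frac12,\frac12)^n)$ with $\varphi_1(0)=1$. For independent uniform signs $\omega_{j\zeta}$, put
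\[
G(\vt,z)=c\,a^{\alpha+1}\sum_{\zeta\in\mathcal Z}\ \sum_{0\le j<\lfloor1/(\ell a)\rfloor}\omega_{j\zeta}\,\varphi(\vt/a-j)\,\varphi_1\big((z-\zeta)/a\big),
\]
which is admissible for small $c$. By \eqref{clock}, changing one sign $\omega_{j\zeta}$ moves the ideal path by at most $Ca^{\alpha+1}$. It does so only during one time interval of length $\ell a$ in each crossing with target $\zeta$. The squared change of the mean vector is therefore at most
\[
C(1+Ta^{D-1})\frac{\ell a}{\Delta}\,a^{2\alpha+2}=C\ell\Big(\frac{a^{2\alpha+3}}\Delta+Na^{2\alpha+2+D}\Big)=o(1).
\]
Condition on the other signs and apply \eqref{lecam} to $\hat g(\cdot,\zeta)$ in $L^2(ja,(j+1)a)$. Each of the $|\mathcal Z|\lfloor1/(\ell a)\rfloor$ signs contributes at least $c\,a^{2\alpha+1}/|\mathcal Z|$ to the expectation in \eqref{reduced}. The right side of \eqref{reduced} is thus at least $c\,\ell^{-3}a^{2\alpha}$. This completes the proof of the first inequality.

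\paragraph{Step 4: The state.}
We may assume that $\hat u$ takes values in $[0,1]^d$. Take $G=0$, $a=\sqrt\Delta/\ell$ and $\zeta_k=(0,\dots,0,aX_k)$, with independent uniform $X_k\in\{0,1\}$. Changing one $X_k$ moves the mean of the ideal data by at most $Ca\sqrt{\ell/\Delta}=o(1)$, and it moves $u^\circ$ by $a/20$ throughout $[k\ell,k\ell+1]$. Applying \eqref{lecam} to each complete crossing gives
\[
\E^\circ\|\hat u-u^\circ\|_T^2\ge ca^2K'/T\ge c\,\ell^{-3}\Delta .
\]
Passing from $u^\circ$ to $u$ costs $O(N^{-2})$, which is negligible since $\Delta\ge1/N$. \qed

\section{Proof of Proposition \ref{step}}\label{app:step}

We condition on the earlier stages, so that $\Phi=\Phi_J$ and $e=e_J$ are deterministic. Constants written $C_0$ or $c_0$ depend only on $d,\alpha,R$. Constants written $C$ or $c$ may also depend on $D,\sigma,\tau_0$, and constants written $C_M$ may further depend on $M$.

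\paragraph{Step 1: Scales.}
Put
\[
\eta=L^2\sqrt\Delta,\qquad \nu=\eta/\sqrt T=L^2/\sqrt N,\qquad \epsilon_j=\nu\sqrt{s_jL}.
\]
Since $h\ge h_*$ and $2\alpha+2+D\ge5$, definition \eqref{tuning} gives
\[
\eta\le h,\qquad \sqrt{\Gamma h^{-D}/N}\le L^{-10}h^{\alpha+1},\qquad \sqrt{\Gamma\Delta/N}\le L^{-8}h^{2\alpha}.
\]
It follows that $\nu\le h^\alpha$ and
\begin{equation}\label{scales}
\epsilon_J\le CL^{-3}h^{\alpha+1},\qquad \eta\,2^{j(2-\alpha)}\epsilon_j\le CL^{-3}h^{2\alpha}\quad\text{for } 0\le j\le J .
\end{equation}
For the second bound it suffices to check $j=0$ and $j=J$, because $2^{j(2-\alpha+D/2)}$ is monotone in $j$. The case $j=0$ is where the term $\sqrt{\Gamma\Delta/N}$ of the rate is used.

\paragraph{Step 2: The interpolants.}
The interpolant of any subsample has the form $U=\sum_iY_i\,\pi_i$. The functions $\pi_i$ are bounded, satisfy $|\dot\pi_i|\le C/(S\Delta)$, and are supported in intervals of length $CS\Delta$ with bounded overlap. The scheme reproduces polynomials of degree $q+1$, and $\|u\|_{C^{\alpha+1}}\le C$. Hence $\bar U=\E U$ satisfies
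\begin{equation}\label{interp}
|\bar U-u|+|\partial_t\bar U-\dot u|\le C(S\Delta)^\alpha\le\min\{h^\alpha,\eta/2\}.
\end{equation}
Let $\xi=U-\bar U$. By the Cauchy--Schwarz inequality, $\sum_i|\int\phi\,\pi_i|^2\le CS\Delta\int|\phi|^2$ for any function $\phi$. So for deterministic $\phi$,
\begin{equation}\label{white}
\textstyle\int_0^T\phi\cdot\xi\quad\text{is}\quad C\big(L\Delta\int_0^T|\phi|^2\big)^{1/2}\text{-sub-Gaussian.}
\end{equation}

The estimates of the local means that enter $A_1$ and $A_2$ use pairwise disjoint observations, because $S\Delta\to0$. So they are independent of each other and of the interpolant $U$ in $Q$. By \eqref{interp} and \eqref{white}, each lies within $\eta$ of its target $m_k$, except with probability $Ce^{-cL^3}$.

From now on we condition on the event that all of them do. This is a product event, so independence is preserved. By the Cauchy--Schwarz inequality, the conditioning changes each expectation by at most $Ce^{-cL^3}$. Each estimate therefore still has expectation within $2h^\alpha$ of $m_k$. Under the conditional law, write $\bar A_i=\E A_i$ and $Z_i=A_i-\bar A_i$.

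\paragraph{Step 3: Bias.}
Let $g\in2\B_J$. In \eqref{defA}, first take the expectation given $m_k^0$. By multilinearity and independence, this replaces $m_k^1,\dots,m_k^q$ by their expectations. Next replace these expectations by $m_k$. By Lemma \ref{calculus}(a), the $p$th term changes by at most $C\lambda^{p-1}\eta^{p-1}h^\alpha\le Ch^\alpha$.

What remains is the Taylor polynomial of $g\circ\Phi(t,\cdot)$ at $m_k^0$, evaluated at $m_k$. Its error is at most $C\lambda^q\eta^{q+1}\le Ch^\alpha$. Thus $\bar A_ig$ is uniformly within $Ch^\alpha$ of $g(u+e)$. Put $b_i=\bar A_if_J^*-\partial_t\bar U$. The Lipschitz bound on $g$, together with \eqref{approx} and \eqref{interp}, gives
\begin{equation}\label{bias}
\|\bar A_ig-g\circ u\|\le\delta,\qquad \|b_i\|\le\delta,\qquad\text{where}\quad\delta:=C_0\|e\|+Ch^\alpha\ge h^\alpha .
\end{equation}
By \eqref{poincare} and the hypothesis on $\dot e$, we also have $\delta\le C_Mh^\alpha$.

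\paragraph{Step 4: Remainders at a single level.}
Let $g\in B_j$ with $j\le J$. Lemma \ref{calculus}(b), formula \eqref{defA} and $\eta\le h$ give the pointwise bounds
\[
|A_ig-g(u+e)|\le C2^{j(1-\alpha)}\eta,\qquad |\partial_t(A_ig-g(u+e))|\le C2^{j(2-\alpha)}\eta .
\]
Since $g(u+e)$ is deterministic, this implies
\begin{equation}\label{Zbound}
|Z_ig|\le C2^{j(1-\alpha)}\eta .
\end{equation}
Define the linear remainder $\rho(g)=A_1g-g\circ u$. By \eqref{level},
\[
|\rho(g)|\le C2^{j(1-\alpha)}(\eta+|e|),\qquad|\partial_t\rho(g)|\le C2^{j(2-\alpha)}(\eta+|e|+|\dot e|).
\]
For a Lipschitz family $\phi$, let $\|\phi\|_*$ be the norm of the family $(\partial_t(\chi w_k\phi_k))_k$. We claim that
\begin{equation}\label{rem}
\|\rho(g)\|\le C_M\big(\eta2^{j(1-\alpha)}+h^\alpha\big),\qquad \|\rho(g)\|_*\le C_M\big(\eta2^{j(2-\alpha)}+h^{\alpha-1}\big).
\end{equation}
Since $2^{j(2-\alpha)}\le1/h$, only the term containing $\dot\chi$ needs comment. We have $|\dot\chi|\le4/h$, and $\dot\chi$ is supported on a set of length at most one. That term is therefore at most $Ch^{-1}(\nu+\|e\|)\le C_Mh^{\alpha-1}$. By averaging, the first bound in \eqref{rem} also holds for $\bar A_2g-g\circ u$.

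\paragraph{Step 5: Fluctuations.}
We show that, with probability at least $1-N^{-3}$, all $g,v\in2\B_J$ satisfy
\begin{equation}\label{noise}
|\langle A_1g,Z_2v\rangle|+|\langle A_1g,\dot\xi\rangle|+|\langle\bar A_2g+b_2,Z_1v\rangle|\le\frac{C_M}L\,h^\alpha\big(\|g\circ u\|+h^\alpha\big).
\end{equation}
By scaling, it suffices to treat $g,v\in\B_J$.

We use two concentration bounds for a deterministic family $\phi$. If $v\in B_l$, then $\langle\phi,Z_iv\rangle$ is a sum of independent centred variables, one for each window. By \eqref{Zbound}, the $k$th is bounded by $C2^{l(1-\alpha)}\eta T^{-1}\|\phi_k\|_{L^2(I_k)}$. Hoeffding's lemma shows that
\begin{equation}\label{sg1}
\langle\phi,Z_iv\rangle\quad\text{is}\quad C\nu\,2^{l(1-\alpha)}\|\phi\|\text{-sub-Gaussian.}
\end{equation}
If $\phi$ is Lipschitz, we may integrate $\langle\phi,\dot\xi\rangle$ by parts. There are no boundary terms, since $\xi$ is continuous and $\chi w_k$ vanishes at the ends of $I_k$. By \eqref{white},
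\begin{equation}\label{sg2}
\langle\phi,\dot\xi\rangle\quad\text{is}\quad C\nu\|\phi\|_*\text{-sub-Gaussian.}
\end{equation}

We take union bounds over two kinds of sets. First, the vertices of $B_j$ have $\theta_k\in\{0,\pm1\}$ with at most $s_j$ nonzero entries, so there are at most $e^{Cs_jL}$ of them. Second, the functions $g\circ u$ with $g\in\B_J$ lie in a deterministic linear space $W$ of dimension at most $\sum_{j\le J}s_j\le Cs_J$. For each of the norms $\|\cdot\|$ and $\|\cdot\|_*$, the unit sphere of $W$ has a $1/2$-net with at most $e^{Cs_J}$ points.

Condition on $A_1$, which is independent of $(Z_2,\xi)$. Apply \eqref{sg1} and \eqref{sg2} to the vertices and the net points, using \eqref{rem}, and extend by linearity in each argument. With probability at least $1-N^{-4}$, the following hold for all $j,l\le J$, $\phi\in W$, $g_j\in B_j$ and $v_l\in B_l$:
\begin{align*}
|\langle\phi,Z_2v_l\rangle|&\le C\epsilon_J\|\phi\|,&
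|\langle\rho(g_j),Z_2v_l\rangle|&\le C_M\,\epsilon_{j\vee l}\,2^{l(1-\alpha)}\big(\eta2^{j(1-\alpha)}+h^\alpha\big),\\
|\langle\phi,\dot\xi\rangle|&\le C\epsilon_J\|\phi\|_*,&
|\langle\rho(g_j),\dot\xi\rangle|&\le C_M\,\epsilon_j\big(\eta2^{j(2-\alpha)}+h^{\alpha-1}\big).
\end{align*}
Now write $g=\sum_jg_j$ and $v=\sum_lv_l$, and take $\phi=g\circ u$, so that $A_1g=\phi+\sum_j\rho(g_j)$. Lemma \ref{inverse} gives $\|\phi\|_*\le Ch^{-1}(\|\phi\|+h^\alpha)$. Also $2^{(j+l)(1-\alpha)}\le2^{(j\vee l)(2-\alpha)}$. By \eqref{scales}, each of the four bounds is therefore at most $C_ML^{-3}h^\alpha(\|\phi\|+h^\alpha)$. Summing over the $O(L^2)$ pairs $(j,l)$ bounds the first two terms of \eqref{noise}.

For the third term, the argument for the first line of the display applies equally with $(\bar A_2,Z_1)$ in place of $(A_1,Z_2)$. In addition, \eqref{sg1} and a union bound over vertices give $|\langle b_2,Z_1v_l\rangle|\le C\epsilon_J\delta$. This proves \eqref{noise}. By symmetry, \eqref{noise} also holds with the indices $1$ and $2$ exchanged.

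\paragraph{Step 6: Conclusion.}
Work on the event that both versions of \eqref{noise} hold, and take $N$ so large that $C_M/L\le1$. Including the conditioning in Step 2, the total probability of failure is at most $N^{-2}$.

Let $v\in\B_J$ satisfy \eqref{stationary}, and put $g=v-f_J^*\in2\B_J$ and $x=\|g\circ u\|$. We have $A_2v-\dot U=\bar A_2g+b_2+Z_2v-\dot\xi$, and hence
\[
\langle A_1g,A_2v-\dot U\rangle=\langle\bar A_1g,\bar A_2g+b_2\rangle+\langle Z_1g,\bar A_2g+b_2\rangle+\langle A_1g,Z_2v\rangle-\langle A_1g,\dot\xi\rangle .
\]
By \eqref{bias} and Lemma \ref{inverse}, the first term on the right is at least
\[
\langle g\circ u,g\circ u\rangle-3x\delta-2\delta^2\ \ge\ c_0x^2-3x\delta-3\delta^2 .
\]
By \eqref{noise}, the other three terms have total absolute value at most $\delta(x+\delta)$. The same bounds hold with the indices exchanged, and the two resulting expressions add up to $dQ(v)[g]$. Condition \eqref{stationary} therefore gives
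\[
\delta^2\ge h^{2\alpha}\ge dQ(v)[g]\ge2\big(c_0x^2-4x\delta-4\delta^2\big).
\]
It follows that $x\le C_0\delta$. Together with \eqref{approx} and the definition of $\delta$, this yields $\|(v-f)\circ u\|\le C_0\|e\|+C_1h^\alpha$, with $C_1$ independent of $M$. \qed

\end{document}
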